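\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dtv}{\mathrm{d_{TV}}}
\newcommand{\dbl}{\mathrm{d_{BL}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Optimal comparison of total variation and Wasserstein distances\\ for log-concave and log-smooth measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

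\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, how large the total variation distance between a log-concave measure on $\R^d$ and the standard Gaussian measure can be when their Wasserstein distance is at most $\delta$. The answer is $\min\{1,(d^{1/2}\delta)^{2/3}\}$. This improves the bound $(d\delta)^{1/2}$ of Meckes and Meckes in both the exponent and the dimension. The upper bound needs no regularity of the log-concave measure, and it extends to every reference measure whose potential has a Hessian bounded from above. When both potentials have bounded Hessians, the optimal bound is $\min\{1,(d^{1/4}\delta)^{2/3}\}$. For two arbitrary isotropic log-concave measures, we show that $(d\delta)^{1/2}$ cannot be improved.
\end{abstract}

\noindent\textbf{\textit{MSC Classification--}} 60E15, 52A23, 60B10

\section{Introduction}

Two probability measures can be close in Wasserstein distance and mutually singular. A shape constraint on their densities excludes this, and one then wants to convert Wasserstein estimates, which couplings and Stein's method provide, into total variation estimates. The basic case is that of a log-concave measure $\mu$ on $\R^d$ compared with the standard Gaussian measure $\gamma$, as in the central limit theorem for convex bodies \cite{klartag}. We consider the following problem: what is the best bound on $\dtv(\mu,\gamma)$ in terms of $\W_1(\mu,\gamma)$ and $d$?

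The difficulty is that log-concavity is a one-sided condition. The density of $\mu$ may jump, so its second derivatives need not be integrable, or even be measures. A smoothing of $\mu$ by convolution then has a bias of first order in the bandwidth, and optimizing the bandwidth yields a square root.

The known bounds are of this square root type. After a one-dimensional result for the Kolmogorov distance in \cite{bhvv}, Meckes and Meckes \cite{meckes} proved that any two isotropic log-concave measures on $\R^d$ satisfy
\begin{equation}\label{eq:MM}
\dtv(\mu,\nu)\le C\sqrt{d\,\dbl(\mu,\nu)}\le C\sqrt{d\,\W_1(\mu,\nu)}.
\end{equation}
Related inequalities are derived in \cite{cattiaux}. If both potentials have Hessians of order one and both second moments are of order $d$, the Wasserstein continuity of entropy \cite{polyanskiy} and Pinsker's inequality give
\begin{equation}\label{eq:PW}
\dtv(\mu,\nu)\le C\big(d^{1/2}\,\W_2(\mu,\nu)\big)^{1/2}.
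\end{equation}
The better exponent $k/(k+1)$ is available when both densities have $k$ integrable derivatives \cite{chaewalker,chae}. These last results do not give the exponent $2/3$ for a general log-concave density, and they are not designed to give the optimal dependence on $d$. To our knowledge, the optimal forms of \eqref{eq:MM} and \eqref{eq:PW} had not been determined.

We find them in the three cases below. In each line, the bound is attained up to a universal factor, for every $d$ and every $\delta$ for which it is at most $1$.
\begin{center}
\begin{tabular}{lll}
\hline
Assumptions & Distance $\delta$ & Optimal bound on $\dtv$\\
\hline
$\mu$ and $\nu$ isotropic and log-concave & $\W_1$ & $(d\,\delta)^{1/2}$\\
$\mu$ log-concave, $\nu=\gamma$ & $\W_1$ or $\W_2$ & $(d^{1/2}\delta)^{2/3}$\\
both potentials have Hessians of order one & $\W_2$ & $(d^{1/4}\delta)^{2/3}$\\
\hline
\end{tabular}
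\end{center}
The upper bound in the first line is \eqref{eq:MM}. We prove the two other upper bounds and the three lower bounds.

The second line is the main result. We regularize the log-likelihood ratio by an inf-convolution, a classical device \cite{lasry} which preserves semiconvexity. A Landau-type inequality along lines controls the speed at which this regularization loses mass. It follows that, if $a=\dtv(\mu,\gamma)$, then half of the excess of $\gamma$ over $\mu$ lies at distance at least $c\sqrt{a/d}$ from the set where $\mu$ has the larger density. The matching example is built from the distance to a Poisson point process with exponentially many points. It is in the spirit of Nazarov's random polytopes of large Gaussian perimeter \cite{nazarov}.

\bigskip
\textsc{Notations}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar product, and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. Inequalities between symmetric matrices are meant in the sense of quadratic forms. A probability measure is isotropic if it is centered with covariance $I_d$. The potential of a measure with density $e^{-V}$ is $V$.

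Our normalization of the total variation distance is
$$\dtv(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|.$$
For densities $p$ and $q$ it equals $\int(q-p)_+=\frac12\int|p-q|$. We write $\W_1$ and $\W_2$ for the Wasserstein distances associated with $|\cdot|$. The bounded Lipschitz distance $\dbl(\mu,\nu)$ is the supremum of $\int\varphi\,d(\mu-\nu)$ over $1$-Lipschitz functions with $|\varphi|\le1$. Thus $\dbl\le\W_1\le\W_2$.

For $\eta\in L^2(\gamma)$ with mean zero and with Hermite components $\eta_k$, we set
$$\|\eta\|_{-1}=\sup\Big\{\int\varphi\,\eta\,d\gamma:\ \int|\nabla\varphi|^2d\gamma\le1\Big\}=\Big(\sum_{k\ge1}\frac1k\|\eta_k\|_{L^2(\gamma)}^2\Big)^{1/2}.$$
The letters $c$ and $C$ stand for positive universal constants.

\section{Main results}

\begin{theorem}\label{thm:1}
Let $\mu$ be a log-concave probability measure on $\R^d$. Let $\nu$ be a probability measure with density $e^{-\Phi}$, where $\Phi$ is $\mathcal C^2$ and $\nabla^2\Phi\le B$ for a positive definite matrix $B$. Then
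\begin{equation}\label{eq:main}
\dtv(\mu,\nu)\le64\,\big(\Tr B\cdot\W_1(\mu,\nu)^2\big)^{1/3}.
\end{equation}
If $\Tr B\ge1$, then $\W_1$ can be replaced by $\dbl$. In particular,
$$\dtv(\mu,\gamma)\le64\,\big(d^{1/2}\,\dbl(\mu,\gamma)\big)^{2/3}.$$
\end{theorem}

\begin{remark}
For $\nu=\gamma$ and $\delta=\dbl(\mu,\gamma)$, this improves \eqref{eq:MM} by the factor $(\delta/d)^{1/6}$, up to a constant. The bound becomes informative at $\delta\approx d^{-1/2}$, whereas \eqref{eq:MM} requires $\delta\approx d^{-1}$. We do not assume that $\mu$ is isotropic, nor that $\nu$ is log-concave. For instance, any mixture of Gaussian measures with common covariance $\sigma^2I_d$ is admissible, with $B=\sigma^{-2}I_d$.
\end{remark}

If both Hessians are bounded on both sides, the dependence on the dimension improves again.

\begin{theorem}\label{thm:2}
Let $\mu$ and $\nu$ be probability measures on $\R^d$ with smooth potentials $V$ and $\Phi$. Assume that $\nabla^2V$ and $\nabla^2\Phi$ lie between $-\beta I_d$ and $\beta I_d$. Then
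$$\dtv(\mu,\nu)\le3\,\big(\beta\sqrt d\ \W_2(\mu,\nu)^2\big)^{1/3}.$$
\end{theorem}

These two theorems and \eqref{eq:MM} are optimal.

\begin{theorem}\label{thm:3}
There is $c>0$ such that the following holds for every $d\ge1$ and every $\delta>0$.
\begin{enumerate}
\item[(i)] There is an isotropic log-concave measure $\mu$ on $\R^d$ such that
$$\W_2(\mu,\gamma)\le\delta,\qquad\dtv(\mu,\gamma)\ge c\min\{1,(d^{1/2}\delta)^{2/3}\}.$$
\item[(ii)] There is a probability measure $\mu$ on $\R^d$, with a smooth potential satisfying $\frac12I_d\le\nabla^2V\le\frac32I_d$, such that
$$\W_2(\mu,\gamma)\le\delta,\qquad\dtv(\mu,\gamma)\ge c\min\{1,(d^{1/4}\delta)^{2/3}\}.$$
\item[(iii)] There are isotropic log-concave measures $\mu$ and $\nu$ on $\R^d$ such that
$$\W_1(\mu,\nu)\le\delta,\qquad\dtv(\mu,\nu)\ge c\min\{1,(d\,\delta)^{1/2}\}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
Taking $\delta=d^{-1/2}$ in (i) shows that no dimension-free modulus of continuity exists: an isotropic log-concave measure can be within $d^{-1/2}$ of $\gamma$ in $\W_2$ and remain at a fixed total variation distance from it. By (ii), this failure persists for smooth, strongly convex potentials with condition number at most $3$.
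\end{remark}

\section{Proof of the upper bounds}

\subsection{Recalls on the Langevin semigroup}

Let $\nu$ be a probability measure with a smooth potential $\Phi$ whose Hessian is bounded. The operator $L_\nu=\Delta-\langle\nabla\Phi,\nabla\rangle$ generates a Markov semigroup $(P_t)$ with invariant measure $\nu$. For $f\in\mathcal C_c^\infty$, the function $P_tf$ is smooth and $\partial_tP_tf=L_\nu P_tf=P_tL_\nu f$. If $\nabla^2\Phi\ge-I_d$, the reverse local Poincar\'e inequality \cite[Theorem 4.7.2]{bgl} reads
$$(1-e^{-2t})\,|\nabla P_tf|^2\le P_t(f^2)-(P_tf)^2.$$
Consequently,
\begin{equation}\label{eq:grad}
\|\nabla P_tf\|_\infty\le\sqrt{2/t}\;\|f\|_\infty,\qquad0<t\le1.
\end{equation}
This is used only for Theorem \ref{thm:2}.

\subsection{Preliminary results}

We first bound the variation of a truncated semiconvex function on the line.

\begin{lemma}\label{lem:line}
Let $b,\ell>0$ with $b\ell^2\le1$. Let $w:\R\to[0,\infty)$ be such that $w(t)+bt^2$ is convex, and set $\psi=1-e^{-w}$. Then, for every function $\rho=e^{-\phi}$ with $\phi\in\mathcal C^1(\R)$,
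$$\int_\R|\psi'|\rho\le\frac{12}{\ell}\int_\R\psi\rho+20\,b\ell\int_\R\rho+18\,\ell\int_\R(\phi')^2\rho.$$
\end{lemma}

\begin{proof}
Let $I=[\alpha,\alpha+\ell]$, let $t_0$ be its midpoint, and let $J=[\alpha-\ell,\alpha+2\ell]$. The function $v(t)=w(t)+b(t-t_0)^2$ is convex and nonnegative. Put $\chi=1-e^{-v}$. On $J$ we have $0\le\chi-\psi\le9b\ell^2/4$. On $I$ we have $|w'|\le|v'|+b\ell$ almost everywhere and $e^{-w}\le\min\{1,e^{1/4}e^{-v}\}$. Hence
\begin{equation}\label{eq:psichi}
\int_I|\psi'|\le e^{1/4}\int_I|\chi'|+b\ell^2.
\end{equation}

Since $v$ is convex, $\chi$ is first nonincreasing and then nondecreasing, one of the two phases being possibly absent. If $\chi$ decreases somewhere in $I$, it is nonincreasing on $(-\infty,\alpha]$. Therefore
$$\int_I(\chi')_-\le\chi(\alpha)\le\frac1\ell\int_{\alpha-\ell}^{\alpha}\chi.$$
In the other case $\int_I(\chi')_-=0$. Symmetrically, $\int_I(\chi')_+\le\ell^{-1}\int_{\alpha+\ell}^{\alpha+2\ell}\chi$. Each of these two integrals over $I$ is also at most $1$. With \eqref{eq:psichi} and $e^{1/4}\le3/2$, we get
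\begin{equation}\label{eq:var}
\int_I|\psi'|\le\min\Big\{4,\ \frac2\ell\int_J\psi+10\,b\ell^2\Big\}.
\end{equation}

Next, the Cauchy--Schwarz inequality gives
$$\sup_I\rho\le\Big(\inf_J\sqrt\rho+\int_J|(\sqrt\rho)'|\Big)^2\le2\inf_J\rho+\frac{3\ell}2\int_J(\phi')^2\rho.$$
We multiply the first term by the second bound in \eqref{eq:var}, and the second term by $4$. This yields
$$\int_I|\psi'|\rho\le\frac4\ell\int_J\psi\rho+20\,b\ell\int_I\rho+6\,\ell\int_J(\phi')^2\rho.$$
It remains to sum over a tiling of $\R$ by intervals $I$. Almost every point lies in exactly three of the intervals $J$.
\end{proof}

\begin{proposition}\label{prop:BV}
Let $\nu$ and $B$ be as in Theorem \ref{thm:1}. Let $w:\R^d\to[0,\infty)$ be such that $w(x)+\langle Bx,x\rangle$ is convex, and set $\psi=1-e^{-w}$. If $\int\psi\,d\nu\le a$ for some $a\in(0,1]$, then
$$\int|\nabla\psi|\,d\nu\le63\sqrt{a\Tr B}.$$
\end{proposition}

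\begin{proof}
Let $e$ be a unit vector, $b=\langle Be,e\rangle$ and $\ell=\sqrt{a/b}$. We apply Lemma \ref{lem:line} on each line parallel to $e$, with $\phi$ the restriction of $\Phi$, and integrate over $e^\perp$. Since $\int(\partial_e\Phi)^2d\nu\le b$ by Lemma \ref{lem:fisher}, we obtain
$$\int|\langle\nabla\psi,e\rangle|\,d\nu\le\frac{12a}{\ell}+38\,b\ell=50\sqrt{a\langle Be,e\rangle}.$$
By homogeneity, the inequality between the two ends holds for every $e\in\R^d$. Now take $e=G$, a standard Gaussian vector. We have $\E|\langle u,G\rangle|=\sqrt{2/\pi}\,|u|$ and $\E\sqrt{\langle BG,G\rangle}\le\sqrt{\Tr B}$. The result follows because $50\sqrt{\pi/2}\le63$.
\end{proof}

The next regularization stays within the class to which Proposition \ref{prop:BV} applies.

\begin{lemma}\label{lem:infconv}
Let $u:\R^d\to[0,\infty)$ be such that $u(x)+\frac12\langle Bx,x\rangle$ is convex. For $\varepsilon\ge0$, define
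$$w_\varepsilon(x)=\min_{|h|\le\varepsilon}\big\{u(x+h)+\langle Bh,h\rangle\big\}.$$
Then $0\le w_\varepsilon\le w_0=u$, and $(x,\varepsilon)\mapsto w_\varepsilon(x)+\langle Bx,x\rangle$ is convex. Moreover, for almost every $(x,\varepsilon)$,
\begin{equation}\label{eq:HJ}
-\partial_\varepsilon w_\varepsilon(x)\le|\nabla w_\varepsilon(x)|.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is clear. Write $|x|_B^2=\langle Bx,x\rangle$. By the parallelogram identity,
$$u(x+h)+|h|_B^2+|x|_B^2=\Big(u(x+h)+\tfrac12|x+h|_B^2\Big)+\tfrac12|x-h|_B^2,$$
which is jointly convex in $(x,h)$. The constraint $|h|\le\varepsilon$ is convex in $(h,\varepsilon)$, so minimizing over $h$ gives a convex function of $(x,\varepsilon)$. In particular, $w$ is differentiable almost everywhere.

Let $\varepsilon,s>0$, and let $h$ attain the minimum in $w_{\varepsilon+s}(x)$. Put $h'=\varepsilon h/(\varepsilon+s)$ and $k=h-h'$. Then $|h'|\le\varepsilon$, $|k|\le s$, and
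$$w_\varepsilon(x+k)\le u(x+h)+|h'|_B^2\le w_{\varepsilon+s}(x).$$
Thus $w_{\varepsilon+s}(x)\ge\min_{|k|\le s}w_\varepsilon(x+k)$. Letting $s\to0$ at a point of differentiability proves \eqref{eq:HJ}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

We may assume that $\mu$ has a finite convex potential $V$. Indeed, the convolution of $\mu$ with $\mathcal N(0,k^{-2}I_d)$ has this property by Pr\'ekopa's theorem \cite{prekopa}. It converges to $\mu$ in $\W_1$ as $k\to\infty$, and $\dtv(\cdot,\nu)$ is lower semicontinuous for weak convergence.

Set $U=V-\Phi$ and $K=\{U\le0\}$. This is the set where the density of $\mu$ is at least that of $\nu$, so it is closed and nonempty. The function $U(x)+\frac12\langle Bx,x\rangle$ is convex, and the same is true with $U$ replaced by $u=\max(U,0)$. Let $w_\varepsilon$ be given by Lemma \ref{lem:infconv}, and put $\psi_\varepsilon=1-e^{-w_\varepsilon}$. Then
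$$(\nu-\mu)_+=\psi_0\,\nu,\qquad a:=\dtv(\mu,\nu)=\int\psi_0\,d\nu.$$
We assume $a>0$, since otherwise there is nothing to prove.

\smallskip
$\bullet$ \textbf{Mass lost by the regularization.} For fixed $x$, the function $s\mapsto w_s(x)$ is convex and continuous on $[0,\infty)$, hence locally absolutely continuous. By \eqref{eq:HJ}, we have $-\partial_s\psi_s\le|\nabla\psi_s|$ almost everywhere. Since $\int\psi_s\,d\nu\le a$ for all $s$, Fubini's theorem and Proposition \ref{prop:BV} give
$$a-\int\psi_\varepsilon\,d\nu\le\int_0^\varepsilon\!\!\int|\nabla\psi_s|\,d\nu\,ds\le63\,\varepsilon\sqrt{a\Tr B}.$$
We choose
$$\varepsilon=\frac1{252}\sqrt{\frac a{\Tr B}},\qquad\text{so that}\qquad\int\psi_\varepsilon\,d\nu\ge\frac{3a}4.$$

\smallskip
$\bullet$ \textbf{Location of the remaining mass.} If $\dist(x,K)\le\varepsilon$, then $u(x+h)=0$ for some $h$ with $|h|\le\varepsilon$. For such $x$,
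$$\psi_\varepsilon(x)\le w_\varepsilon(x)\le\varepsilon^2\Tr B\le a/4.$$
At all other points we use $\psi_\varepsilon\le\psi_0$. Hence
\begin{equation}\label{eq:far}
\int_{\{\dist(\cdot,K)>\varepsilon\}}\psi_0\,d\nu\ge\frac a2.
\end{equation}

\smallskip
$\bullet$ \textbf{Conclusion.} The function $\varphi=\min\{\dist(\cdot,K),\varepsilon\}$ is $1$-Lipschitz, nonnegative, and vanishes on $K$. By \eqref{eq:far},
$$\W_1(\mu,\nu)\ge\int\varphi\,d(\nu-\mu)=\int\varphi\,\psi_0\,d\nu\ge\frac{\varepsilon a}2=\frac{a^{3/2}}{504\sqrt{\Tr B}}.$$
Since $504^{2/3}\le64$, this is \eqref{eq:main}. If $\Tr B\ge1$, then $0\le\varphi\le\varepsilon\le1$, so the same lower bound holds for $\dbl(\mu,\nu)$. \qed

\subsection{Proof of Theorem \ref{thm:2}}

By a dilation, we may take $\beta=1$. Let $\delta=\W_2(\mu,\nu)$. We may assume that $0<\delta\le\sqrt d$, since the inequality is trivial otherwise. We smooth $\mu$ with the semigroup $(P_t)$ that leaves $\nu$ invariant. The bias of this smoothing will be of order $t\sqrt d$.

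Put $U=V-\Phi$ and $L_\mu=\Delta-\langle\nabla V,\nabla\rangle$. By Lemma \ref{lem:fisher}, both $\|\nabla V\|_{L^2(\mu)}$ and $\|\nabla\Phi\|_{L^2(\nu)}$ are at most $\sqrt d$. Since $\nabla\Phi$ is $1$-Lipschitz, an optimal coupling gives $\|\nabla\Phi\|_{L^2(\mu)}\le\sqrt d+\delta$. Thus $\|\nabla U\|_{L^2(\mu)}\le3\sqrt d$. Moreover $\|\nabla^2U\|_{\HS}^2\le4d$, so Lemma \ref{lem:bochner} applied to $X=\nabla U$ yields
\begin{equation}\label{eq:LU}
\int(L_\mu U)^2d\mu\le4d+9d=13d.
\end{equation}

Let $f\in\mathcal C_c^\infty$ with $|f|\le1$, and let $g=P_sf$ with $0<s\le1$. The functions $g$, $\nabla g$ and $L_\nu g$ are bounded, and $L_\nu g=L_\mu g+\langle\nabla U,\nabla g\rangle$. Two integrations by parts give
$$\int L_\nu g\,d\mu=\int\langle\nabla U,\nabla g\rangle\,d\mu=-\int g\,L_\mu U\,d\mu.$$
They are justified by inserting the cutoffs $\chi_R$ of the appendix, since $\nabla U$ and $L_\mu U$ belong to $L^2(\mu)$. By \eqref{eq:LU}, the right-hand side is at most $\sqrt{13d}$ in absolute value. We integrate over $s\in(0,t)$, and then use \eqref{eq:grad} and the invariance of $\nu$. For $t\le1$, this gives
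$$\Big|\int f\,d(\mu-\nu)\Big|\le\Big|\int(f-P_tf)\,d\mu\Big|+\Big|\int P_tf\,d(\mu-\nu)\Big|\le t\sqrt{13d}+\sqrt{2/t}\;\delta.$$
Take $t=(\delta^2/d)^{1/3}\le1$, and take the supremum over $f$. We obtain
$$2\,\dtv(\mu,\nu)\le(\sqrt{13}+\sqrt2)\,d^{1/6}\delta^{2/3}\le6\,d^{1/6}\delta^{2/3}.$$
This proves the theorem. \qed

\section{Examples showing optimality}

In this section we prove Theorem \ref{thm:3}. We begin with an oscillation in one coordinate.

\begin{lemma}\label{lem:sine}
Let $0<b\le1/4$, $\kappa=1/(2\sqrt b)$ and $r(x)=1+b\sin(\kappa x_1)$. Then $r\gamma$ is a probability measure whose potential has a Hessian between $\frac12I_d$ and $\frac32I_d$. Moreover,
$$\int\sin^2(\kappa x_1)\,d\gamma\ge\frac25,\qquad\dtv(r\gamma,\gamma)\ge\frac b5,\qquad\|r-1\|_{-1}\le4b^{3/2}.$$
\end{lemma}

\begin{proof}
The sine is odd, so $\int r\,d\gamma=1$. Since $r\ge3/4$,
$$|\partial_1^2\log r|\le\tfrac43b\kappa^2+\tfrac{16}9b^2\kappa^2\le\tfrac13+\tfrac19<\tfrac12.$$
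The first integral in the statement equals $(1-e^{-2\kappa^2})/2$, which is at least $2/5$ because $\kappa\ge1$. The bound on $\dtv$ follows from $|\sin|\ge\sin^2$. Finally, let $\varphi$ be centered with $\int|\nabla\varphi|^2d\gamma\le1$. An integration by parts and the Gaussian Poincar\'e inequality give
$$\int\varphi\,(r-1)\,d\gamma=\frac b\kappa\int\cos(\kappa x_1)\,(\partial_1\varphi-x_1\varphi)\,d\gamma\le\frac{2b}\kappa=4b^{3/2}.$$
\end{proof}

The next proposition gains a factor $\sqrt d$ over this example, at the price of a nonsmooth potential.

\begin{proposition}\label{prop:poisson}
There is a universal $a_0>0$ such that, for all $d\ge1$ and $0<a\le a_0$, some log-concave probability measure $\mu=r\gamma$ on $\R^d$, with $r$ bounded, satisfies
$$\dtv(\mu,\gamma)\ge\frac a{30},\qquad\|r-1\|_{-1}\le\frac{40\,a^{3/2}}{\sqrt d}.$$
\end{proposition}

\begin{proof}
We take $a_0\le1/4$. For $d\le2$, use Lemma \ref{lem:sine} with $b=a$. From now on, $d\ge3$.

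Let $R=\sqrt{ad}$. Let $\Theta$ be a homogeneous Poisson process on $\R^d$, with intensity $\lambda$ such that a ball of radius $R$ contains one point on average. Define
$$D(x)=\min\{\dist(x,\Theta),R\},\qquad\xi(x)=1-e^{-(R^2-D(x)^2)/2},$$
and
$$\bar\xi=\int\xi\,d\gamma,\qquad r=\frac{1-\xi}{1-\bar\xi}.$$
Up to a constant, the potential of $\mu=r\gamma$ is half of
$$|x|^2-D(x)^2=\max\Big\{|x|^2-R^2,\ \sup_{\theta\in\Theta}\big(2\langle x,\theta\rangle-|\theta|^2\big)\Big\}.$$
This function is convex, so $\mu$ is log-concave for every realization of $\Theta$.

\smallskip
$\bullet$ \textbf{Mean and covariance.} For $0\le s<R^2/2$, let $N_s(x)$ be the indicator of the event that $\Theta$ meets the open ball of center $x$ and radius $\sqrt{R^2-2s}$. Then
$$\xi(x)=\int_0^{R^2/2}e^{-s}N_s(x)\,ds,\qquad\E N_s(x)=1-\exp\big(-(1-2s/R^2)^{d/2}\big).$$
The quantity $(1-2s/R^2)^{d/2}$ is at most $e^{-s/a}$. By Bernoulli's inequality, it is at least $1/2$ when $s\le a/2$. Hence
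\begin{equation}\label{eq:mean}
\frac a9\le\frac a2\,e^{-1/2}(1-e^{-1/2})\le\E\xi(x)\le a.
\end{equation}

For two sets $A,A'$ of finite volume, the indicators of $\{\Theta\cap A\ne\emptyset\}$ and $\{\Theta\cap A'\ne\emptyset\}$ have covariance
$$e^{-\lambda\,\mathrm{vol}(A\cup A')}\big(1-e^{-\lambda\,\mathrm{vol}(A\cap A')}\big)\le\lambda\,\mathrm{vol}(A\cap A').$$
Consider the balls that define $N_s(x)$ and $N_{s'}(y)$. By the parallelogram identity, their intersection lies in the ball of center $(x+y)/2$ and squared radius $(R^2-s-s'-|x-y|^2/4)_+$. Therefore
\begin{equation}\label{eq:covN}
\Cov\big(N_s(x),N_{s'}(y)\big)\le\exp\Big(-\frac{s+s'}{2a}-\frac{|x-y|^2}{8a}\Big).
\end{equation}
Integrating in $s$ and $s'$, we get
\begin{equation}\label{eq:cov}
\Cov\big(\xi(x),\xi(y)\big)\le4a^2e^{-|x-y|^2/(8a)}.
\end{equation}
We shall combine these bounds with the identity
\begin{equation}\label{eq:gauss}
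\E\,e^{-|Z|^2/(8a)}=\Big(1+\frac{\sigma^2}{4a}\Big)^{-d/2},\qquad Z\sim\mathcal N(0,\sigma^2I_d).
\end{equation}

\smallskip
$\bullet$ \textbf{The negative Sobolev norm.} Let $(Q_t)$ be the Ornstein--Uhlenbeck semigroup, which multiplies the $k$-th Hermite component by $e^{-kt}$. Put $\xi^0=\xi-\E\xi(0)$. The functions $\xi^0$ and $\xi-\bar\xi$ have the same Hermite components of order $k\ge1$, and $1/k\le2\int_0^1e^{-kt}dt$. Hence
$$\|\xi-\bar\xi\|_{-1}^2\le2\int_0^1\!\!\int\xi^0\,Q_t\xi^0\,d\gamma\,dt.$$
For the stationary Ornstein--Uhlenbeck process, $X_t-X_0$ is centered Gaussian with covariance $\sigma^2I_d$, where $\sigma^2=2(1-e^{-t})\ge t$ for $t\le1$. By \eqref{eq:cov} and \eqref{eq:gauss},
$$\E\|\xi-\bar\xi\|_{-1}^2\le8a^2\int_0^\infty\Big(1+\frac t{4a}\Big)^{-d/2}dt=\frac{64a^3}{d-2}\le\frac{192a^3}d.$$
By Markov's inequality, with probability larger than $1/2$,
\begin{equation}\label{eq:event1}
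\|\xi-\bar\xi\|_{-1}\le20\,a^{3/2}/\sqrt d.
\end{equation}

\smallskip
$\bullet$ \textbf{The total variation distance.} Let $\zeta=\gamma(\{\xi=0\})=\int(1-N_0)\,d\gamma$. Its expectation is $1/e$. By \eqref{eq:covN}, \eqref{eq:cov} and \eqref{eq:gauss} with $\sigma^2=2$,
$$\Var\zeta\le(2a)^{3/2},\qquad\Var\bar\xi\le4a^2(2a)^{3/2}.$$
If $a_0$ is small enough, then \eqref{eq:mean} and Chebyshev's inequality show that, with probability at least $3/4$,
\begin{equation}\label{eq:event2}
\zeta\ge1/3,\qquad a/10\le\bar\xi\le2a\le1/2.
\end{equation}

Fix a realization satisfying \eqref{eq:event1} and \eqref{eq:event2}. Since $r-1=(\bar\xi-\xi)/(1-\bar\xi)$, we have $\|r-1\|_{-1}\le40a^{3/2}/\sqrt d$. On the set $\{\xi=0\}$ we have $r-1\ge\bar\xi$. Thus $\dtv(\mu,\gamma)\ge\zeta\bar\xi\ge a/30$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}(i)]
It remains to put the measure $\mu=r\gamma$ of Proposition \ref{prop:poisson} in isotropic position. Let $H=\|r-1\|_{-1}$. We decrease $a_0$ so that $H\le\min\{1/6,a/120\}$.

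Let $m$ and $\Sigma$ be the mean and the covariance of $\mu$. Testing $r-1$ against linear forms gives $|m|\le H$. Testing it against $\langle Ax,x\rangle$, with $A$ symmetric and $\|A\|_{\HS}=1$, gives
$$\|\Sigma-I_d\|_{\HS}\le2H+H^2\le3H\le1/2.$$
It follows that $\|\Sigma^{-1/2}\|_{\mathrm{op}}\le2$ and $\|\Sigma^{-1/2}-I_d\|_{\HS}\le6H$.

Let $T(x)=\Sigma^{-1/2}(x-m)$. The image measure $T_\#\mu$ is isotropic and log-concave. By Lemma \ref{lem:peyre},
$$\W_2(T_\#\mu,\gamma)\le2\,\W_2(\mu,\gamma)+\W_2(T_\#\gamma,\gamma)\le4H+8H.$$
The relative entropy of $\mathcal N(m,\Sigma)$ with respect to $\gamma$ is at most $\frac12(|m|^2+\|\Sigma-I_d\|_{\HS}^2)\le5H^2$. By Pinsker's inequality,
$$\dtv(T_\#\gamma,\gamma)=\dtv\big(\gamma,\mathcal N(m,\Sigma)\big)\le2H.$$
Altogether,
$$\W_2(T_\#\mu,\gamma)\le\frac{480\,a^{3/2}}{\sqrt d},\qquad\dtv(T_\#\mu,\gamma)\ge\frac a{30}-2H\ge\frac a{60}.$$
We conclude by choosing $a=\min\{a_0,(\sqrt d\,\delta/480)^{2/3}\}$.
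\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}(ii)]
Let $0<a\le1/4$, $b=a/\sqrt d$ and $\kappa=1/(2\sqrt b)$. Let $\mu=r\gamma$, where
$$r(x)=\prod_{i=1}^d\big(1+b\sin(\kappa x_i)\big).$$
By Lemma \ref{lem:sine} in dimension one, its potential has the required Hessian. By Lemma \ref{lem:peyre} and a product coupling,
$$\W_2(\mu,\gamma)\le\sqrt d\cdot8b^{3/2}=8a^{3/2}d^{-1/4}.$$

Put $S(x)=d^{-1/2}\sum_i\sin(\kappa x_i)$. With all norms taken with respect to $\gamma$, we have
$$\int(r-1)S\,d\gamma\ge\frac{2a}5,\qquad\|S\|_4^4\le3,\qquad\|r-1\|_2^2\le(1+b^2)^d-1\le2a^2.$$
H\"older's inequality gives $2a/5\le\|r-1\|_1^{1/2}\,\|r-1\|_2^{1/2}\,\|S\|_4$. Hence $\dtv(\mu,\gamma)=\frac12\|r-1\|_1\ge a/40$. We choose $a=\min\{1/4,(d^{1/4}\delta/8)^{2/3}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}(iii)]
Let $X$ and $X'$ be independent and uniform on $[-\sqrt3,\sqrt3]$. For $0<\varepsilon\le1/2$, put
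$$Y=\frac{X+\varepsilon X'}{\sqrt{1+\varepsilon^2}}.$$
Let $\mu$ and $\nu$ be the $d$-fold products of the laws of $X$ and $Y$. Both are isotropic and log-concave.

The distribution functions of $X$ and $X+\varepsilon X'$ agree outside the two intervals of radius $\sqrt3\,\varepsilon$ around $\pm\sqrt3$. They differ everywhere by at most $\varepsilon/4$. The $\W_1$ distance between these two laws is thus at most $\sqrt3\,\varepsilon^2$, and the rescaling costs at most $\varepsilon^2/2$. Hence $\W_1(\mu,\nu)\le3d\varepsilon^2$.

On the other hand,
$$\mathbb P(|Y|>\sqrt3)=\frac{(1+\varepsilon-\sqrt{1+\varepsilon^2})^2}{4\varepsilon}\ge\frac\varepsilon8.$$
Since $\mu$ is supported on the cube $[-\sqrt3,\sqrt3]^d$, we get
$$\dtv(\mu,\nu)\ge1-(1-\varepsilon/8)^d\ge c\min\{1,d\varepsilon\}.$$
We choose $\varepsilon=\min\{1/2,\sqrt{\delta/(3d)}\}$.
\end{proof}

\appendix
\section{Appendix}

The first two lemmas are standard, and we include their proofs. Let $\chi_R(x)=\chi(x/R)$, where $\chi$ is smooth, compactly supported, takes values in $[0,1]$, and equals $1$ near the origin.

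\begin{lemma}\label{lem:fisher}
Let $\nu$ be a probability measure with a $\mathcal C^2$ potential $\Phi$ such that $\nabla^2\Phi\le B$, where $B\ge0$. Then $\int(\partial_e\Phi)^2d\nu\le\langle Be,e\rangle$ for every unit vector $e$.
\end{lemma}

\begin{proof}
Let $I_R=\int\chi_R^2(\partial_e\Phi)^2d\nu$. An integration by parts gives
$$I_R=\int\big(\chi_R^2\,\partial_e^2\Phi+2\chi_R\,\partial_e\chi_R\,\partial_e\Phi\big)\,d\nu\le\langle Be,e\rangle+2\|\nabla\chi_R\|_\infty\sqrt{I_R}.$$
Let $R\to\infty$ and use Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:bochner}
Let $\mu$ be a probability measure with a smooth potential $V$ such that $\nabla^2V\le I_d$. Let $X\in L^2(\mu;\R^d)$ be a smooth vector field with bounded derivative $DX$. Then
$$\int\big(\operatorname{div}X-\langle\nabla V,X\rangle\big)^2d\mu\le\int\big(\|DX\|_{\HS}^2+|X|^2\big)\,d\mu.$$
\end{lemma}

\begin{proof}
If $X$ has compact support, two integrations by parts show that the left-hand side equals
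$$\int\big(\Tr((DX)^2)+\langle\nabla^2V\,X,X\rangle\big)\,d\mu,$$
and the inequality follows. In general, apply this to $\chi_RX$ and let $R\to\infty$. We use Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

\begin{lemma}[{\cite[Theorem 1]{peyre}}]\label{lem:peyre}
If $r\gamma$ is a probability measure with $r\in L^2(\gamma)$, then $\W_2(r\gamma,\gamma)\le2\|r-1\|_{-1}$.
\end{lemma}

\end{document}
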